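\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\La}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\title{Syzygies of Ideals Defining Nilpotent Orbit Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $0$, Huang found the minimal generators of the ideal of a nilpotent orbit closure of $n\times n$ matrices. For every orbit, we extend both the invariant and the non-invariant part of that theorem to all homological degrees of the minimal free resolution. We also give an explicit list containing all first syzygies, and show that it is exact when the Jordan blocks have distinct sizes and the two largest differ by at least $3$.
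\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a field of characteristic $0$ and let $\mu$ be a partition of $n$. We write $X_\mu$ for the closure of the set of nilpotent $n\times n$ matrices of Jordan type $\mu$, and $J_\mu$ for its ideal. Kostant \cite{K} proved that $J_{(n)}$ is generated by invariants. Generators for arbitrary $\mu$ were proposed by De Concini and Procesi \cite{DP} and by Tanisaki \cite{T}, and for rank varieties by Eisenbud and Saltman \cite{ES}. Weyman \cite{W89} proved that they generate. He also conjectured a minimal generating set, and confirmed it in \cite{W02} for the varieties $\phi^e=0$. Biagioli, Faridi and Rosas \cite{BFR} disproved the general conjecture, and Huang \cite{H} found the correct minimal set. Huang's theorem thus gives the term $F_1^\mu$ of the minimal free resolution $F^\mu_\bullet$ of $K[X_\mu]$. For hooks, the later terms follow from the work of Lascoux \cite{L}.

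In this paper we study the later terms for arbitrary $\mu$. Call $\lambda_1-\lambda_n$ the \emph{width} of the irreducible representation of $GL(n)$ with highest weight $\lambda$. Huang's generators have width $0$ or $2$. We show that the generators of $F^\mu_p$ have width at most $p+1$, and we determine those of width $0$ and those of width $p+1$ for all $\mu$ and $p$. The former make up an exterior algebra with one generator for each box of $\mu$. The latter are pairs of hooks, selected by an inequality which for $p=1$ is Huang's. In $F_2^\mu$ only width $2$ is left. We bound this part by an explicit list for every $\mu$, and prove that the list is exact if $\mu$ has distinct parts and $\mu_1-\mu_2\ge3$. For any fixed number of Jordan blocks, this covers a proportion of the orbits that tends to $1$ as $n$ grows.

Section~\ref{sec:prelim} fixes notation and puts the geometric method of \cite{W89} in the form that we need. In Section~\ref{sec:main} we state the main theorem and prove it by adding boxes to $\mu$ one at a time.

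\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Nilpotent Orbit Closures}
We may assume that $K$ is algebraically closed. Let $\dim E=n$, $G=GL(E)$, $X=\End E$ and $A=K[X]=\Sym(E\otimes E^*)$, with irrelevant ideal $\fm$. Let $\Phi$ be the generic matrix, $I_s(\Phi)$ its ideal of $s\times s$ minors, and $t_p$ the sum of its principal $p\times p$ minors. The action of the Lie algebra of $G$ on any representation is denoted by $\rho$.

Put $T_p(\mu)=\Tor_p^A(K[X_\mu],K)$, so that $F_p^\mu=T_p(\mu)\otimes A$. The algebra $T(\mu)=\bigoplus T_p(\mu)$ is the homology of the Koszul complex $K[X_\mu]\otimes\La(E\otimes E^*)$. The word \emph{degree} alone means internal degree, and $V(-d)$ is $V$ with degrees raised by $d$. We write $l(\mu)$ for the number of parts, $\mu^T$ for the dual partition, and
\[
\mu(i)=\mu_1+\dots+\mu_i-i+1,\qquad e_\mu(i)=\sum_{s<i}(\mu_s-\mu_i).
\]

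For partitions $\alpha,\beta$ with $|\alpha|=|\beta|$, let $[\alpha;\beta]$ be the irreducible representation with highest weight $(\alpha_1,\alpha_2,\dots,0,\dots,-\beta_2,-\beta_1)$. It is zero if $l(\alpha)+l(\beta)>n$. Its \emph{size} is $|\alpha|$ and its width is $\alpha_1+\beta_1$. We denote the trivial representation by $0$ or $U_0$. For $1\le a,b\le i$ we put
\[
H_i^{a,b}=[(a,1^{i-a});(b,1^{i-b})],\qquad U_i=H_i^{1,1}.
\]
For $\lambda=[\alpha;\beta]$, the space of highest weight vectors of type $\lambda$ in $V$ is $V^\lambda$.

Let $\Gamma_i(\Phi)=\det\Phi\cdot\La^i(\Phi^{-1})$. Its entries are the minors of size $n-i$, up to sign. If $d=\mu_{i+1}+\mu_{i+2}+\cdots$ and $\phi\in X_\mu$, then $\Gamma_i(\phi+x)$ is divisible by $x^d$, by the Smith normal form. Weyman's space of equations $U_{i,\mu(i)}\subset J_\mu$ is the $U_i$-component of the coefficient of $x^{d-1}$ in $\Gamma_i(\Phi+x)$. For $i\ge2$, Huang's condition $\mu(i)<\mu(i-1)+\lfloor(\mu(i-1)-1)/(i-1)\rfloor$ is equivalent to $i\le e_\mu(i)+1$. So the main theorem of \cite{H} reads as follows.

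\begin{thm}[Huang]\label{thm:huang}
The ideal $J_\mu$ is minimally generated by $t_1,\dots,t_{\mu_1}$ and the spaces $U_{i,\mu(i)}\cong U_i(-\mu(i))$ with $1\le i<l(\mu)$ and $i\le e_\mu(i)+1$.
\end{thm}

Both $\rho(\Phi)\Gamma_i$ and $\Gamma_i\rho(\Phi)$ equal $\det\Phi$ times the derivative of $\La^i(\Phi^{-1}+x)$ at $x=0$. This gives linear syzygies among the minors:
\begin{equation}\label{eq:laplace}
(\rho(\Phi)\Gamma_i)_{I,J}=0,\qquad(\Gamma_i\rho(\Phi))_{I,J}=0\qquad\text{if } I\cap J=\emptyset .
\end{equation}

\subsection{The Geometric Method}
Write $n=m+c$ and let $\dim D=m$. Let $\hat A=K[\End D]$, with generic matrix $\hat\Phi$. As in \cite{KP}, the ring $B$ of functions of pairs $\xi\colon E\to D$, $\eta\colon D\to E$ is an algebra over $A$ and $\hat A$ through $\Phi=\eta\xi$ and $\hat\Phi=\xi\eta$. For an equivariant $\hat A$-module $V$ and a representation $\nu=[\alpha;\beta]$ of $GL(D)$, put
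\[
\Psi(V)=(V\otimes_{\hat A}B)^{GL(D)},\qquad M_\nu=\Psi(\nu\otimes\hat A),\qquad L_j(\nu)=\Tor^A_j(M_\nu,K).
\]
The group $G\times G$ acts on $M_\nu$, and $M_0=A/I_{m+1}(\Phi)$. The resolutions of the $M_\nu$ are the complexes of \cite[Section 3]{W89}. We need their terms explicitly.

\begin{lem}\label{lem:bott}
Suppose that $\alpha_1,\beta_1\le c$. Define $u_c<\dots<u_1<v_1<\dots<v_c$ by $u_a=\beta^T_a-a$ and $v_a=m-1+a-\alpha^T_a$. Then $L_j(\nu)$ has one summand $S_\gamma E\otimes S_\delta E^*$, of degree $|\delta|$, for each pair $P,Q\subset\{1,\dots,c\}$ with $|P|=|Q|$ and $\sum P+\sum Q-|P|=j$. Here $\gamma_1,\delta_1\le c$ and
\[
\{\delta^T_a-a\}_{a\le c}=\{u_a\}_{a\notin P}\cup\{v_a\}_{a\in Q},\qquad
\{m-1+a-\gamma^T_a\}_{a\le c}=\{u_a\}_{a\in P}\cup\{v_a\}_{a\notin Q}.
\]
\end{lem}

\begin{proof}
Let $0\to\cR\to E\to\cQ\to0$ be the tautological sequence on the Grassmannian, with $\cQ$ of rank $m$. The sheaf $S_\nu\cQ\otimes\Sym(\cQ\otimes E^*)$ is a sum of bundles $S_\kappa\cQ$ with $\kappa_m\ge-c$. By Bott's theorem and Cauchy's formula, it has no higher cohomology and its module of sections is $M_\nu$. Hence, by \cite[Theorem 5.1.2]{W03},
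\[
L_j(\nu)=\bigoplus_\delta H^{|\delta|-j}(S_\nu\cQ\otimes S_{\delta^T}\cR)\otimes S_\delta E^*.
\]
Add $(m-1,m-2,\dots,-c)$ to $(\nu,\delta^T)$. The first $m$ entries fill the complement of the $u_a,v_a$ in $[-c,n-1]$. The last $c$ entries form an arbitrary $c$-subset $\Delta$ of this interval. So there is cohomology exactly when $\Delta$ consists of some of the $u_a,v_a$, and sorting gives $\gamma$. The number $|\delta|$ counts the pairs $z<z'$ in the interval with $z\notin\Delta$ and $z'\in\Delta$. Removing the inversions leaves the pairs in which $z$ is some $u_a$ or $v_a$, and there are $\sum P+\sum Q-|P|$ of these.
\end{proof}

A constituent $[\alpha';\beta']$ of $S_\gamma E\otimes S_\delta E^*$ satisfies
\begin{equation}\label{eq:contain}
\alpha'\subset\gamma,\quad\beta'\subset\delta,\quad\alpha'_1\le\gamma_1-\delta_n,\quad\beta'_1\le\delta_1-\gamma_n.
\end{equation}
Lemma~\ref{lem:bott} and the Littlewood--Richardson rule give the following cases.
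\begin{enumerate}[(L1)]
\item $L_0(\nu)=S_\alpha E\otimes S_\beta E^*$. Its decomposition is the same for all $n\ge l(\alpha)+l(\beta)$ \cite{Ko}, so it does not depend on $c$.
\item For $k\ge0$, $L_1(U_k)=\La^{m+1-k}E\otimes\La^{m+1-k}E^*$ is the sum of the $U_r$ with $0\le r\le\min(m+1-k,c-1+k)$.
\item $L_1(H_k^{2,1})=S_{(2,1^{m-k})}E\otimes\La^{m+2-k}E^*$ is the sum of the $U_r$ with $1\le r\le\min(m+1-k,c-1+k)$ and of some $H_r^{2,1}$ with $r\le c-1+k$. This expression for $k=0$ and its dual make up $L_2(0)$.
\item $L_2(U_k)$ is the sum of $\La^{m+2}E\otimes S_{(m+1-k,k+1)^T}E^*$ and its dual. It contains $U_r$ only if $r\le c-1+k$.
\item The summands of $L_p(0)$ with $|P|=1$ are $S_{(a,1^{m+b-1})}E\otimes S_{(b,1^{m+a-1})}E^*$ with $a+b=p+1$, in degree $m+p$. There are no others for $1\le p\le3$. Such a summand contains $U_r$ only if $r<c$. It contains $H_i^{a,b}$ once if $i\le\min(m+p,c-1)$, and otherwise not at all.
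\end{enumerate}
For the last assertion, delete the first and last entries of the weights. This reduces it to Pieri's rule for $\La^{m+b-1}\otimes(\La^{m+a-1})^*$ in dimension $n-2$.

\begin{lem}\label{lem:lift}
Let $\hat F$ be an equivariant free resolution of the coordinate ring of a $GL(D)$-stable variety $\hat Y\subset\End D$, whose generators $[\alpha;\beta]$ satisfy $\alpha_1,\beta_1\le c$. Let $Y$ be the variety of those $\phi\in X$ that kill a $c$-dimensional subspace and induce a point of $\hat Y$ on the quotient. Then $\Psi(\hat F)$ is a resolution of $K[Y]$. The same holds for families over an affine space.
\end{lem}

\begin{proof}
The algebra $\Sym(\cQ\otimes E^*)$ is flat over $\Sym(\cQ\otimes\cQ^*)$. So the relative version of $\hat F$ resolves the structure sheaf of the reduced incidence variety over $Y$. Its terms have no higher cohomology, and its complex of sections is $\Psi(\hat F)$. Thus $\Psi(\hat F)$ has homology only in homological degree $0$, where it is the ring of functions on the incidence variety. This ring is reduced and is a quotient of $M_0$, so it is $K[Y]$.
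\end{proof}

Let $\hmu$ be $\mu$ without its first column, and take $c=l(\mu)$. Every constituent of $T(\mu)$ satisfies
\begin{equation}\label{eq:window}
\alpha_1,\beta_1\le l(\mu)-1 .
\end{equation}
Indeed, by induction Lemma~\ref{lem:lift} applies to $F^{\hmu}_\bullet$, with $Y=X_\mu$. So $T(\mu)$ is the homology of $C=\Psi(F^{\hmu}_\bullet)\otimes\La(E\otimes E^*)$. Filtering by the homological degree $s$ in $F^{\hmu}_\bullet$ gives a spectral sequence
\begin{equation}\label{eq:ss}
E^1_{s,j}=\bigoplus_{\nu(-d)\subset T_s(\hmu)}L_j(\nu)(-d)\ \Longrightarrow\ T_{s+j}(\mu).
\end{equation}
In a summand of $L_j(\nu)$ we have $\gamma_1\le c-1$ if $c\notin Q$, and $\delta_n\ge1$ if $c\in Q$. Now \eqref{eq:contain} and symmetry give \eqref{eq:window}. We call $s+j$ the \emph{level} of a term of \eqref{eq:ss}.

\section{Proof of the Main Theorem}\label{sec:main}

We build a partition by adding its boxes in reading order. When the box $(i+1,j)$ is added, we use the notation
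\begin{equation}\label{eq:box}
\mu=(\mu_1,\dots,\mu_i,j),\quad\mu^-=(\mu_1,\dots,\mu_i,j-1),\quad c=i+1,\quad m=\mu(i)+j-2.
\end{equation}
Restricting to matrices $\phi^-\oplus0$ gives a map of algebras $T(\mu)\to T(\mu^-)$. Such a restriction is applied to generators in \cite{H}. The first of our three lemmas controls it in all homological degrees.

\begin{lem}\label{lem:les}
For each $\lambda=[\alpha;\beta]$ there is an exact sequence
\[
\cdots\to T_{p+1}(\mu^-)^\lambda\to N_p\to T_p(\mu)^\lambda\to T_p(\mu^-)^\lambda\to N_{p-1}\to\cdots.
\]
Here $N$ is the limit of a spectral sequence. Its first page is the kernel of a surjection from $(E^1)^\lambda$ in \eqref{eq:ss} to the same expression with $c-1$ in place of $c$.
\end{lem}

We call this kernel the \emph{new terms} of type $\lambda$ at the box $(i+1,j)$. By (L1), no new term lies in an $L_0(\nu)$.

\begin{proof}
By \eqref{eq:window}, Lemma~\ref{lem:lift} also applies to $F_\bullet^{\hmu}$ with $c-1$ in place of $c$. It gives $Y=X_{\mu^-}$, because a Richardson orbit does not depend on the order of the blocks. Let $C^-$ be the resulting complex. If $\lambda$ has no zero entry, then $(C^-)^\lambda=0$. Otherwise omit a basis vector of $E$ at a zero entry of $\lambda$, to get a filtered map $C^\lambda\to(C^-)^\lambda$.

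The terms of $C$ and $C^-$ are values of the same polynomial functors of $E$ and $E^*$, and so are the terms of their first pages. By the first fundamental theorem, $(E^{\otimes d}\otimes E^{*\otimes d})^\lambda$ is spanned by the permutations of the tensor product of a highest weight vector of $S_\alpha E\otimes S_\beta E^*$ with copies of the identity. These vectors restrict to the corresponding ones in dimension $n-1$. So the map is surjective both on the complexes and on the first pages. Let $N$ be the homology of its kernel.
\end{proof}

For a commutative $K$-algebra $R$, write $A_R=A\otimes R$ and $R=A_R/\fm A_R$.

\begin{lem}\label{lem:ann}
Let $f\in R[t]$. Let $I\subset A_R$ be a $G$-stable ideal that is preserved by the derivations $\partial_u\colon\Phi\mapsto uf(\Phi)$ for all $u\in\End E$. Then $f(0)$ annihilates $\Tor^{A_R}(A_R/I,R)^\lambda$ for every $\lambda\ne0$.
\end{lem}

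\begin{proof}
Take an equivariant free resolution of $A_R/I$. By exactness, $\partial_u$ lifts to a chain map obeying the Leibniz rule. The map $\rho(u)$ is such a lift of $\Phi\mapsto[\Phi,u]$. Extend both $A_R$-linearly in $u$. Since $[\Phi,uf(\Phi)]=[\Phi,u]f(\Phi)$, the chain map $\rho(uf(\Phi))-\partial_{[\Phi,u]}$ is $A_R$-linear and induces zero on $A_R/I$. So it is null-homotopic. Modulo $\fm$ it equals $f(0)\rho(u)$.
\end{proof}

Let $\iota\colon L_p(0)\to L_{p-1}(0)$ be the linear part of the differential in the resolution of $M_0$, evaluated at the identity matrix.

\begin{lem}\label{lem:shift}
In the situation \eqref{eq:box}, let $j\ge2$ and $\lambda\ne0$. Then the natural map $L_p(0)^\lambda\to T_p(\mu)^\lambda$ vanishes on the kernel of $\iota$.
\end{lem}

\begin{proof}
Take $R=K[x]/(x^2)$ and $I=I_{m+1}(\Phi+x)$. Then $\Tor^{A_R}(A_R/I,R)$ is the homology of $L(0)\otimes R$ with differential $x\iota$. A vector $z\in\ker\iota$ of type $\lambda$ defines a class, which is killed by $x$ by Lemma~\ref{lem:ann} with $f=t+x$. Since $x^j$ divides $\Gamma_i(\phi+x)$ on $X_\mu$, we have $I\subset J_\mu\otimes R$. So the class maps to an element $\bar z+xz'$ of $T_p(\mu)\otimes R$, where $\bar z$ is the image of $z$. Multiplying by $x$ gives $\bar z=0$.
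\end{proof}

Here is our main result. Its first two parts for $p=1$ are Theorem~\ref{thm:huang}.

\begin{thm}\label{thm:main}
Let $\mu$ be any partition of $n$.
\begin{enumerate}[\rm(1)]
\item Number the boxes of $\mu$ in reading order, and let $r_k$ be the row of the $k$-th box. Then $T(\mu)^G$ is an exterior algebra on $\theta_1,\dots,\theta_n$, where $\theta_k\in T_{2r_k-1}(\mu)$ has degree $k+r_k-1$.
\item For $p\ge1$, all constituents of $T_p(\mu)$ have width at most $p+1$. The part of width $p+1$ is
\[
\bigoplus_{\substack{a+b=p+1\\ a,b\ge1}}\ \bigoplus_{\substack{\max(a,b)\le i<l(\mu)\\ i\le e_\mu(i)+p}}H_i^{a,b}(-\mu(i)-p+1).
\]
\item The remaining part of $T_2(\mu)$, of width $2$, embeds in the direct sum of the following representations, where $1\le i<l(\mu)$:
\begin{enumerate}[\rm(a)]
\item one $U_i$ in degree $\mu(i)+1$ and one in degree $\mu(i)+\mu_{i+1}$;
\item one $U_i$ in degree $\mu(i)+p$ for each $1\le p\le\mu_1-1$, where $p=\mu_1-1$ is omitted if $i\ge2$ and $\mu_{i-1}>\mu_i\ge2$;
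\item one $U_{i+k}$ in degree $\mu(i)+\mu(k)-2k+\epsilon$ for each $1\le k\le i$ and $\epsilon\in\{0,1\}$ with $\epsilon<\mu_{i+1}$ and $(k,\epsilon)\ne(i,0)$.
\end{enumerate}
It equals this sum if $\mu$ has distinct parts and $\mu_1-\mu_2\ge3$.
\end{enumerate}
\end{thm}

\begin{exmp}
For $\mu=(n)$, part (1) is the Koszul complex on Kostant's generators. For $\mu=(1^n)$, it is the classical description of $(\La\mathfrak{gl}_n)^G$.
\end{exmp}

\begin{exmp}
Let $\mu=(3^2,2^2,1^5)$. For $i=1,\dots,8$, the numbers $i-e_\mu(i)$ are $1,2,1,2,-1,0,1,2$. So $U_i$ occurs in $T_1(\mu)$ for $i=1,3,5,6,7$, while $H_i^{2,1}$ and $H_i^{1,2}$ occur in $T_2(\mu)$ for all $2\le i\le8$.
\end{exmp}

\begin{exmp}
Let $\mu=(5,2,1)$. Then $T_2(\mu)$ consists of the ten Koszul relations among $t_1,\dots,t_5$, of $H_2^{2,1}\oplus H_2^{1,2}$ in degree $7$, of $U_1$ in degrees $6,6,7,7,8,9$, of $U_2$ in degrees $7,7,7,8,9,9$, and of $U_3$ in degree $9$.
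\end{exmp}

We divide the proof into four propositions.

\begin{prop}\label{prop:inv}
Part {\rm(1)} of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
We use induction on $n$ and the notation \eqref{eq:box}. A summand in Lemma~\ref{lem:bott} has an invariant exactly when $\gamma=\delta$. This says that $z\mapsto m-1-z$ exchanges the two sets displayed there, that is, $\alpha=\beta$ and $P=Q$. By \eqref{eq:window}, $u_c=-c$ and $v_c=n-1$ for all $\nu\subset T(\hmu)$. Adding $c$ to $P=Q$ therefore raises the level by $2c-1$ and the degree by $n+c-1$. So the graded Euler characteristic of $T(\mu)^G$ is $1-q^{n+c-1}$ times that of $T(\mu^-)^G$.

Next we show that the kernel $\mathfrak a$ of $T(\mu)^G\to T(\mu^-)^G$ has square zero. For a partition $\pi$, let $C_\pi\subset C$ be the sum of the $G\times G$-components $S_\gamma E\otimes S_\delta E^*$ with $\gamma\supset\pi$. It is a subcomplex, because the Koszul differential is $G\times G$-equivariant and multiplication by elements of $B$ only enlarges $\gamma$. The kernel of $C^G\to(C^-)^{GL(n-1)}$ is $C^G_{(1^n)}$. On the first page, $\gamma_n\ge1$ means $c\in P$, and $\gamma_1=c$ means $c\in Q$. Hence $C^G_{(c,1^{n-1})}\subset C^G_{(1^n)}$ is a quasi-isomorphism. Also $C_{(c+1)}$ is exact, since its first page is zero.

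An equivariant lift $F^{\hmu}_\bullet\otimes F^{\hmu}_\bullet\to F^{\hmu}_\bullet$ of the multiplication gives a map $C\otimes C\to C$ that induces the product of $T(\mu)$. If $\gamma_1\ge c$ and $\gamma'_n\ge1$, every constituent of $S_\gamma E\otimes S_{\gamma'}E$ has first row longer than $c$. So products of elements of $C_{(c,1^{n-1})}$ lie in $C_{(c+1)}$, and $\mathfrak a^2=0$.

The variety $X_\mu$ is Gorenstein \cite{ES}, so $T(\mu)$ is a Poincar\'e duality algebra \cite{AG}. Its socle is a character of $G$ that is trivial on scalars, hence trivial. So $T(\mu)^G$ is also a Poincar\'e duality algebra. The homological degree of the socle is $\operatorname{codim}X_\mu=\sum(2r_k-1)$. By duality the socle is the only class of top internal degree, so that degree is the degree of the Euler characteristic.

The classes $\theta_1,\dots,\theta_{n-1}$ for $\mu^-$ have degree less than $n+c-1$, and there are no new terms in those degrees. So they lift to $T(\mu)^G$, and the restriction is surjective. The product of the lifts is nonzero. By duality there is $\theta_n\in T_{2c-1}(\mu)^G$ of degree $n+c-1$ with $\theta_1\cdots\theta_n\ne0$. Thus the exterior algebra on these odd classes embeds in $T(\mu)^G$. Finally $\mathfrak a$ is isotropic for the duality pairing, so $\dim T(\mu)^G\le2\dim T(\mu^-)^G=2^n$.
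\end{proof}

\begin{prop}\label{prop:wide}
Part {\rm(2)} of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
Let $j\ge1$ in Lemma~\ref{lem:bott}. Then $\gamma_1\le\max(\alpha_1,\max Q)$ and $\delta_1\le\max(\beta_1,\max P)$. Moreover $\max P+\max Q\le j+1$, with equality only if $|P|=1$. So the widths in $L_j(0)$ are at most $j+1$, and for $\nu\ne0$ those in $L_j(\nu)$ exceed the width of $\nu$ by at most $j-1$. By induction on $\mu_1$, the terms of level $p$ in \eqref{eq:ss} have width at most $p+1$. Equality can occur only in the summands (L5) of $E^1_{0,p}=L_p(0)$, and in $L_0(\nu)$ with $\nu$ of width $p+1$. By \eqref{eq:contain} and induction, such a constituent is some $H_i^{a,b}$.

Fix $\lambda=H_i^{a,b}$ with $a+b=p+1$. It does not occur in levels below $p$. By (L5), a new term of level $p$ occurs only at a box $(i+1,j)$ with $i\le m+p$, and it is one copy in $L_p(0)$. The map $\iota$ kills it for reasons of width, so by Lemma~\ref{lem:shift} it maps to zero if $j\ge2$. By Lemma~\ref{lem:les}, $T_p(\mu)^\lambda=0$ if $l(\mu)\le i$, and otherwise
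\[
T_p(\mu)^\lambda\cong T_p(\mu_1,\dots,\mu_i,1)^\lambda .
\]
This space has dimension at most one and lies in degree $\mu(i)+p-1$. To decide whether it vanishes, we may choose the nonzero parts after $\mu_i$ freely.

Suppose that $\mu_i\ge2$, and take $\mu=(\mu_1,\dots,\mu_i,2^h)$ with $h\gg0$. The terms of \eqref{eq:ss} with $j\ge1$ have degree greater than $m$ and can be ignored. A constituent $H_{i'}^{a,b}$ of $T_p(\hmu)$ contributes in degree $\mu(i')+p-1$, so only $i'=i$ matters. If $\lambda(-d)\subset T_p(\hmu)$, then the copy of $\lambda$ in $L_0(\lambda)(-d)$ can only be cancelled by some $\nu(-d')\subset T_{p+1}(\hmu)$ of size $i'\ge i$ with $d'+i'=d+i$. But then $d'\le d$, and the corresponding component of the minimal complex $F^{\hmu}_\bullet$ is zero. So $\lambda$ occurs in $T_p(\mu)$ exactly when it occurs in $T_p(\hmu)$. Since $e_{\hmu}(i)=e_\mu(i)$, we are reduced to $\mu_i=1$.

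Now let $\mu=(\mu_1,\dots,\mu_i,1)$ with $\mu_i=1$, so that $m=e_\mu(i)$. If $i>m+p$ there is no new term. If $i\le m+p$, the new term is the highest weight vector $z$ of the summand (L5) for $G\times G$. Comultiplication in the Koszul complex gives a natural map $\Tor_p\to\Tor_1\otimes\La^{p-1}(E\otimes E^*)$, which is injective on the linear strand of the resolution of $I_{m+1}(\Phi)$. The image of $z$ is a highest weight vector and $L_1(0)$ is irreducible. So the image has a nonzero component $w\otimes\omega$, where $w$ is the highest weight vector of $L_1(0)$.

The minor $w$ spans its weight space for $G$ and generates $U_{i',m+1}$, where $i'=\min(i,m+1)$. We have $\mu_{i'}=1$, because $\hmu$ has at most $m$ rows. Hence $\mu(i')=m+1$ and $e_\mu(i')=m$, and $w$ is nonzero in $T_1(\mu)$ by Theorem~\ref{thm:huang}. Therefore $z$ is nonzero in $T_p(\mu)$.
\end{proof}

We turn to $U_r$ with $r\ge1$. By Theorem~\ref{thm:huang} and (L1)--(L3), the new terms of type $U_r$ and level at most $2$ at the box $(i+1,j)$ are the following.
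\begin{enumerate}[(N1)]
\item If $r=i\le m+1$: in level $1$, a class $w\in L_1(0)$ of degree $\mu(i)+j-1$.
\item If $r=i\le m+1$: in level $2$, the two-dimensional space $L_2(0)^{U_i}$ of degree $\mu(i)+j$, and one copy of $w$ for each generator $\hat t_p$ of $J_{\hmu}$, $1\le p<\mu_1$.
\item If $r=i+k$ with $k\ge1$, $U_k\subset T_1(\hmu)$ and $i+2k\le m+1$: in level $2$, one class in $L_1(U_k)$, of degree $\mu(i)+\mu(k)-2k+j-1$. Here $k\le i$, and $k<i$ if $j=1$.
\end{enumerate}
Since $C$ is a differential graded module over $M_0\otimes\La(E\otimes E^*)$ and $\hat t_p=t_p$ in $B$, the copies of $w$ in (N2) give the products $t_pw\in T_2(\mu)$.

\begin{prop}\label{prop:upper}
The embedding in part {\rm(3)} of Theorem~\ref{thm:main} exists for every $\mu$.
\end{prop}

\begin{proof}
The main step is the following lemma.

\begin{lem}\label{lem:three}
If $j\ge3$, the term {\rm(N3)} maps to zero in $T_2(\mu)$.
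\end{lem}

\begin{proof}
Let $R=K[x,y]$ and let $\hat F$ be the minimal resolution of $\hat A/I_{m-k}(\hat\Phi)$. Substitute $\hat\Phi+x-y$ for $\hat\Phi$, apply $\Psi$, and substitute $\Phi+y$ for $\Phi$. By Lemma~\ref{lem:lift} we get a resolution of $K[Y]$, where $Y\subset X\times K^2$ is the closure of
\[
\{(\phi,x,y)\mid x\ne y,\ \dim\ker(\phi+x)>k,\ \dim\ker(\phi+y)>i\}.
\]
Let $F^Y$ be the minimal resolution of $K[Y]$ over $A_R$. Its generators are bounded by the analogue of \eqref{eq:ss}. By (L1)--(L3), the only constituent of size at least $r$ in levels at most $2$ is the copy of $U_r$ in $L_1(U_k)$, where $U_k\subset\hat F_1$. Hence $\Sigma=\Tor_2^{A_R}(K[Y],R)^{U_r}$ is the cokernel of $(F_3^Y/\fm)^{U_r}\to(F_2^Y/\fm)^{U_r}$, and is a cyclic $R$-module.

We claim that $(x,y)^2\Sigma=0$, and may assume that $\Sigma\ne0$. Adding $u(\phi+x)(\phi+y)$ to $\phi$ does not change it on the two kernels, so $xy\Sigma=0$ by Lemma~\ref{lem:ann}.

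The module $\Sigma/y\Sigma$ is computed by the spectral sequence at $y=0$, whose terms are $L_j(\nu)\otimes K[x]$. By \eqref{eq:laplace} there is a copy of $U_k$ in $\hat F_2$ whose differential is $kx$ times the inclusion $U_k\subset\hat F_1$, plus terms linear in $\hat\Phi$. The latter induce maps $L_1(U_k)\to L_1(U_{k'})$ of degree one, with $k'\le k$, and these vanish on $U_r$. So $x\Sigma\subset y\Sigma$, and some linear form $x+\beta y$ kills $\Sigma$.

To find $\beta$, take general scalars $x,y$. Let $-\phi_0$ be the diagonal matrix whose first $r$ entries, and also whose last $r$ entries, are $k$ copies of $x$ and $i$ copies of $y$, with zeros in between. Let $L$ be its centralizer. The map $G\times_L\operatorname{Lie}L\to X$ is \'etale at $\phi_0$ and equivariant for the diagonal torus. Near $(\phi_0,x,y)$ it identifies $Y$ with the product of a smooth variety, the $2k\times2k$ matrices of rank less than $k$, and the $2i\times2i$ matrices of rank less than $i$. The product of two corner minors is thus a nonzero class of weight $(1^r,0^{n-2r},(-1)^r)$ in $\Tor_2$ of $K[Y]$ at this point.

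The generators of $F_2^Y$ contain only one vector $v$ of that weight, up to scalars. So for every generator $v'$ of $F_3^Y$ of that weight, the coefficient of $v$ in its differential vanishes at $(\phi_0,x,y)$. For a suitable highest weight vector $v'$ this coefficient is $x+\beta y+\psi(\Phi)$, with $\psi$ a linear form invariant under $GL(r)\times GL(n-2r)\times GL(r)$. As $\psi(\phi_0)$ is a multiple of $kx+iy$, we get $\beta=i/k\ne0$. The claim follows.

Now we map $\Sigma$ to $T_2(\mu)$. Let $S=K[y]/(y^3)$. All parts of $\mu$ are at least $3$, so $t^{\mu_s}=(t+y)f_s(t)$ in $S[t]$, with $f_s=t^{\mu_s-3}(t^2-yt+y^2)$. Put
\[
g=\prod_{k<s\le c}f_s(-x),\qquad d=\deg g=\sum_{s>k}\hmu_s,\qquad\bar R=R/(y^3,g).
\]
For $\phi$ of type $\mu$, write $E\otimes S=\bigoplus S[t]/(t^{\mu_s})$ with $\phi=t$, and $D\otimes S=\bigoplus S[t]/(f_s)$. Let $\xi$ be the projection and $\eta$ the multiplication by $t+y$. Then $\eta\xi=\phi+y$, and $\xi\eta+x-y$ has cokernel $\bigoplus S[x]/(f_s(-x))$. Since $f_{s+1}$ divides $f_s$, the Fitting ideal $I_{m-k}(\xi\eta+x-y)$ is $(g)$. So the ideal of $Y$ maps into $J_\mu\otimes\bar R$, and we get an $R$-linear map $\Sigma\to T_2(\mu)\otimes\bar R$.

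The ring $\bar R$ is a complete intersection with socle in degree $d+1$. Its elements killed by $(x,y)^2$ lie in degrees at least $d$. Hence the induced map
\[
\Sigma/y\Sigma\to T_2(\mu)\otimes K[x]/(x^d)
\]
is zero. This map comes from applying $\Psi$ to a chain map from $\hat F$, evaluated at $\hat\Phi+x$, to $F^{\hmu}_\bullet\otimes K[x]/(x^d)$. We can choose the chain map so that its coefficient of $x^{d-1}$ sends $U_k\subset\hat F_1$ to the generators $U_{k,\hmu(k)}$. So some cycle of $C$ in filtration $s\le1$ with leading term (N3) is a boundary. As $L_2(0)^{U_r}=0$, the leading term determines the class of such a cycle.
\end{proof}

We follow $T_2^{U_r}$ as the boxes are added. By Lemma~\ref{lem:three}, the first $r$ rows contribute at most the terms (c). Rows after the $(r+1)$-st change nothing. It remains to treat the boxes $(i+1,j)$ with $i=r$.

At $j=1$ we gain at most two classes of degree $\mu(i)+1$ and the products $t_pw$. Let $j\ge2$. Then $i\le m+1$, and $w$ maps to zero in $T_1(\mu)$ by Lemma~\ref{lem:shift}. It is nonzero in $N_1$, since the terms (N2) have larger degree. So the restriction on $T_2^{U_i}$ has a one-dimensional cokernel, in degree $\mu(i)+j-1$. The products $t_pw$ vanish, so its kernel is the image of $L_2(0)^{U_i}$. This lies in degree $\mu(i)+j$ and has dimension at most one, by Lemma~\ref{lem:shift}. Summing over $j$ gives (a) and (b), apart from the omission in (b).

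For that, let $\mu=(\mu_1,\dots,\mu_i,1)$ with $i\ge2$ and $\mu_{i-1}>\mu_i\ge2$. Put $a=\mu_1\ge3$ and $\mu^+=(\mu_1,\dots,\mu_i+1)$. By Theorem~\ref{thm:huang}, $J_\mu/J_{\mu^+}$ is generated by the entries of $\Gamma_i$. Let $\Omega$ be the module of relations among them on $X_{\mu^+}$. Since $\Tor_1(J_\mu/J_{\mu^+},K)\subset\Omega/\fm\Omega$, we have an exact sequence
\begin{equation}\label{eq:omega}
T_2(\mu^+)\to T_2(\mu)\to\Omega/\fm\Omega .
\end{equation}
For $\phi$ of type $\mu^+$ we have $\Gamma_i(\phi)\in\La^i\ker\phi\otimes\La^i\ker\phi^*$. So applying $\Phi$ to one tensor factor of $\Gamma_i$ gives linear relations. Also $\phi^{a-2}$ maps the image of $\phi$ into its kernel, so $\Phi^{a-2}\wedge\Gamma_i=0$ in $\La^{i+1}E\otimes\La^{i+1}E^*$ is a relation. Contract this relation with $\Phi$. The result lies in $\fm\Omega$, and it equals $\operatorname{tr}(\Phi^{a-1})\Gamma_i$ plus entries of $\Phi^{a-2}$ times linear relations.

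By Newton's identities, $t_{a-1}w$ therefore maps to zero in $\Omega/\fm\Omega$ and comes from $T_2(\mu^+)^{U_i}$. Its restriction to $(\mu_1,\dots,\mu_i)$ is zero. But the restriction from $\mu^+$ to $(\mu_1,\dots,\mu_i)$ is injective on $T_2^{U_i}$ by Lemma~\ref{lem:three}, since $\mu_i+1\ge3$. Hence $t_{a-1}w=0$.
\end{proof}

\begin{prop}\label{prop:exact}
If $\mu$ has distinct parts and $\mu_1-\mu_2\ge3$, then all the terms {\rm(a)}, {\rm(b)}, {\rm(c)} occur in $T_2(\mu)$.
\end{prop}

\begin{proof}
We show that each estimate in the proof of Proposition~\ref{prop:upper} is an equality.

\emph{Type $U_i$ at the box $(i+1,1)$.} Here $w\ne0$ in $T_1$ by Theorem~\ref{thm:huang}, so the restriction on $T_2^{U_i}$ is surjective. Define $\mu^+$ and $\Omega$ as above, now also for $i=1$, and let $\kappa=(\mu_1^+-2,\dots,\mu_i^+-2)$. Let $Z$ be the variety of block upper triangular matrices with diagonal blocks $0,\psi,0$ of sizes $i,n-2i,i$, where $\psi\in X_\kappa$. It is irreducible, and its conjugates fill $X_{\mu^+}$. Exactly one entry of $\Gamma_i$ does not vanish on $Z$, namely the corner minor, which we take as $w$. So in any relation the coefficient of $w$ lies in the ideal $I_Z$, and \eqref{eq:omega} gives a map $T_2\to I_Z/\fm I_Z$.

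This map sends the two corner syzygies \eqref{eq:laplace} to the traces of the first and last blocks, and it sends $t_pw$ to $t_p$. For $p\le\kappa_1$ these images are linearly independent, by Theorem~\ref{thm:huang} for $\kappa$. Since $\kappa_1=\mu_1-1$ for $i=1$ and $\kappa_1=\mu_1-2$ for $i\ge2$, the estimate is exact.

\emph{Type $U_i$ at the box $(i+1,j)$ with $2\le j<\mu_i$.} We must show that $L_2(0)^{U_i}$ has nonzero image in $T_2$. Let $\tau$ be the partition of $\mu_1+\dots+\mu_i$ into $i$ parts that differ by at most one. Then $\tau_i>j$ and $X_{(\tau,j)}\subset X_{(\mu_1,\dots,\mu_i,j)}$, so it suffices to treat $(\tau,j)$.

For $\tau$, a term (c) of type $U_i$ has degree at most $\tau(i)+2-k\le\tau(i)+1$. So in degree $d=\tau(i)+j$, the space $T_2(\tau,1)^{U_i}$ is spanned by $t_jw$. This product lifts to $(\tau,j+1)$, because restriction is surjective on $T_1$. If the image of $L_2(0)^{U_i}$ were zero, the restriction from $(\tau,j)$ to $(\tau,1)$ would be injective in degree $d$. The restriction from $(\tau,j+1)$ to $(\tau,j)$ would then be surjective in degree $d$. We have seen that it is not.

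\emph{The terms {\rm(c)}.} Fix $r=i+k$ with $k\le i<l(\mu)$, and write $d_k=\mu(r-k)+\mu(k)-2k$. The hypothesis gives $m+1\ge i+3+\binom i2\ge3i$ in row $i+1$, and each $\hmu$ has distinct parts. So (N3) is present whenever $k<l(\hmu)$. The hypothesis also says that the function given by $s(0)=0$ and $s(t)=\mu(t)+t^2/2+t-3$ for $1\le t\le l(\mu)$ is concave. With $\chi(k)=k(r-2-k)$, we have
\[
d_k=s(k)+s(r-k)+\chi(k)-r^2/2-r+6 .
\]
Hence $d_{k'}\ge d_k$ for $k\le k'<r/2$, and $d_{r/2}\ge d_k-1$. So in the first $i+1$ rows, every term (N3) of type $U_r$ has degree at least $d_k$.

Consider the new terms of level $3$ and type $U_r$ at a box $(i'+1,j)$ with $i'\le i$, and put $k'=r-i'$. If $k'<l(\hmu)$, let $\Delta=d_{k'}+j-1\ge d_k$ be the degree of (N3) at this box. By (L5) the trivial $\nu$ contribute nothing. By (L2)--(L4) and the previous propositions, applied to $\hmu$, the other possibilities are these.
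\begin{enumerate}[(i)]
\item Terms in $L_2(U_{k''})$ with $k'\le k''<l(\hmu)$, in $L_1(H_{k'}^{2,1})$, or in $L_1(H_{k'}^{1,2})$. They have degree at least $\Delta+2$.
\item Terms in $L_1(U_{k'})$, where $U_{k'}\subset T_2(\hmu)$ is of kind (a) or (b). They have degree at least $\Delta+1$. At most two have degree $\Delta+1$, or three if $\hmu_{k'+1}=1$.
\item Terms in $L_1(U_{k'})$, where $U_{k'}\subset T_2(\hmu)$ is of kind (c), with $k'=a+b$ and $a\le b\le i'$. They have degree $\Theta=\mu(a)+\mu(b)+\mu(i')-4a-2b+\epsilon+j-1$.
\end{enumerate}
In (iii), concavity gives $s(a)+s(b)+s(i')\ge s(k)+s(i)$, so
\[
\Theta-d_k\ge2+\bigl(a(b-2)+\epsilon+j\bigr)-\bigl(\chi(k)-\chi(k')\bigr).
\]
Since $k\le k'$, we have $\chi(k)-\chi(k')\le\lfloor\max(a+b+2-i',0)^2/4\rfloor$. Recall that $\epsilon=1$ if $a=b$. If $b<i'$, the first bracket is at least $(a-1)^2+1\ge\lfloor(a+1)^2/4\rfloor$. If $b=i'$, then $j\ge\epsilon+2$, and the first bracket is at least $\min((a-1)^2+3,a(a-1)+2)\ge\lfloor(a+2)^2/4\rfloor$. In both cases $\Theta\ge d_k+2$.

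So no new term of level $3$ has degree $d_k$, and all terms (N3) of that degree survive. This settles $\epsilon=0$.

For $\epsilon=1$, let $\tau=(\mu_1,\dots,\mu_i,2)$ and let $h$ be the dimension of $T_2(\tau)^{U_r}$ in degree $d_k$. The boxes of $\tau$ have at most $2h$ new terms of level $3$ and degree $d_k+1$, with one possible extra term from (ii). As $\mu_i\ge3$, the extra term requires $k'=i'<i$, $j=2$ and $\Delta=d_k$. In that case the term (N3) at the box $(i'+1,3)$ has degree $d_k+1$, and it dies by Lemma~\ref{lem:three}. By Lemma~\ref{lem:les}, each term (N3) that dies cancels a term of level $3$ of the same degree. So if the term (N3) at $(i+1,2)$ died, $T_3(\tau)^{U_r}$ would have dimension less than $2h$ in degree $d_k+1$.

This is impossible. The $A$-linear endomorphisms $t_1$ and $\rho(\Phi)$ of $F^\tau_\bullet$ induce zero on $K[X_\tau]$, so they have equivariant null-homotopies $h_1,h_2$. Let $\sigma_1,\sigma_2\in T_2(\tau)^{U_r}$ have degree $d_k$. The generators of $F_1^\tau$ have degree at most $\mu(i)<d_k-1$. Hence the differential of $h_1\sigma_1+h_2\sigma_2$ is $t_1\sigma_1+\rho(\Phi)\sigma_2$ modulo $\fm^2F^\tau_2$, and this is nonzero unless $\sigma_1=\sigma_2=0$. We obtain $2h$ independent classes in $T_3(\tau)^{U_r}$ of degree $d_k+1$.
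\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) are Propositions~\ref{prop:inv} and~\ref{prop:wide}. Scalars act trivially, so the constituents of $T_2(\mu)$ that they do not cover are the $U_r$ with $r\ge1$. Propositions~\ref{prop:upper} and~\ref{prop:exact} then give part (3).
\end{proof}

\begin{rmk}
By Weyl's integration formula, the graded Euler characteristic in part (1) is a constant term. Its evaluation is a special case of the multi-component $q$-Baker--Forrester identity, proved by Zhou \cite{Z}. Part (1) lifts this case to a statement about algebras.
\end{rmk}

\begin{rmk}
Some hypothesis is needed for equality in part (3): for $\mu=(1^n)$, no $U_r$ with $r\ge2$ occurs in $T_2(\mu)=\La^2(E\otimes E^*)$. We do not determine in general which of the terms (a), (b), (c) occur when $\mu$ has repeated parts or $\mu_1-\mu_2\le2$. The constituents of $T_p(\mu)$ of widths $2,\dots,p$ for $p\ge3$ are also not determined here.
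\end{rmk}

\end{document}
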